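\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\hp}{\widehat{\varphi}}
\newcommand{\tp}{\widetilde{\varphi}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}

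\begin{document}

\title[Exact converses of Pr\'ekopa's and Berndtsson's theorems]{Exact Converses of Pr\'{e}kopa's Theorem and Berndtsson's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all domains $\Omega\subset\CC^m\times\CC^n$ whose fiberwise Bergman kernels are log-plurisubharmonic for every non-negative continuous plurisubharmonic weight on $\CC^m\times\CC^n$. For $m=1$, they are exactly the domains obtained from a pseudoconvex domain by deleting a closed set whose fibers are negligible for $L^2$ holomorphic functions; for $n=1$, negligible means polar. This removes the regularity assumption from a theorem of Xu and Yang and turns it into an equivalence. Using the Bergman kernels of derivatives, we characterize a domain and a measurable weight simultaneously. We also prove converses of the theorems of Pr\'ekopa and Berndtsson for measurable weights in which only quadratic twists are used.
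\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The purpose of this paper is to find conditions on a domain and a weight that are both necessary and sufficient for the conclusions of Pr\'ekopa's theorem and Berndtsson's theorem.

Throughout, $p$ is the projection of $\RR_t^m\times\RR_x^n$ or $\CC_\tau^m\times\CC_z^n$ onto the first factor. A subscript $t$ or $\tau$ indicates a fiber of a set, or the restriction of a function to a fiber. We write \textit{psh} for plurisubharmonic, and we count the constant $-\infty$ as psh.

\begin{theorem}[Pr\'ekopa \cite{Prekopa}] \label{Thm:Prekopa}
If $\Omega\subset\RR^m\times\RR^n$ is a convex domain and $\phi$ is convex on $\Omega$, then $-\log\int_{\Omega_t}e^{-\phi_t}d\lambda$ is convex on $p(\Omega)$, unless it is identically $-\infty$.
\end{theorem}

In the complex setting, a \textit{weight} on an open set will mean a Borel function with values in $[-\infty,+\infty)$ that is locally bounded above. For a weight $u$ on $D\subset\CC^n$, let $A^2(D;e^{-u})$ be the space of $f\in\calO(D)$ with $\|f\|^2:=\int_D|f|^2e^{-u}d\lambda<+\infty$. For a polynomial $P$ in $n$ variables, put
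$$ B_D^P(z;e^{-u}) := \sup\big\{ |P(\pd)f(z)|^2 : f\in A^2(D;e^{-u}),\ \|f\|\leq1 \big\}, $$
where $\pd=(\pd/\pd z_1,\ldots,\pd/\pd z_n)$. The choice $P=1$ gives the \textit{Bergman kernel} $B_D(z;e^{-u})$. We omit $e^{-u}$ when $u=0$.

\begin{theorem}[Berndtsson \cite{Berndtsson}] \label{Thm:Berndt}
If $\Omega\subset\CC^m\times\CC^n$ is a pseudoconvex domain and $\varphi$ is psh on $\Omega$, then $\log B_{\Omega_\tau}(z;e^{-\varphi_\tau})$ is a psh function of $(\tau,z)\in\Omega$.
\end{theorem}

This extends a theorem of Maitani-Yamaguchi \cite{MY} on unweighted one-dimensional fibers. Guan-Zhou \cite{GZ} derived it from the optimal $L^2$ extension theorem, and their method gives the same conclusion for every $B^P$ (see Bao-Guan \cite{BG}).

Neither theorem has a literal converse. Following the converse $L^2$ theory of Deng-Ning-Wang \cite{DNW}, Xu and Yang \cite{XY1} required the conclusion to persist when the weight is twisted by any convex, respectively psh, function $\psi$ on $\Omega$ that is bounded below. Under this requirement and natural non-degeneracy assumptions, they proved the following.
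\begin{itemize}
\item A continuous $\phi$ is convex on segments in $\Omega$, and $\overline\Omega$ is convex if $p(\Omega)$ is.
\item An upper semi-continuous $\varphi$ equals a psh function almost everywhere, and everywhere if $\varphi$ is strongly upper semi-continuous.
\item If $m=1$, $\varphi=0$ and $\overline{\Omega_\tau}^\circ=\Omega_\tau$ for all $\tau$, then $\Omega$ is pseudoconvex.
\end{itemize}
Their sequel \cite{XY2} treats smooth metrics on projective fibrations, where the question about the domain does not arise. The characterizations of pseudoconvexity by optimal $L^2$ estimates in Liu-Zhang \cite{LZ1,LZ2} and Zhang \cite{Zhang} make a similar assumption, namely $\overline D^\circ=D$.

Such an assumption cannot simply be dropped. Y.~Wang \cite{Wang} observed that deleting the graph of a non-holomorphic continuous function from the bidisc destroys pseudoconvexity without changing the fiberwise kernels, and asked when the plurisubharmonicity of $\log B_{\Omega_\tau}(z)$ forces a domain with one-dimensional fibers to be pseudoconvex. Our principal result, Theorem \ref{Thm:Domain}, shows that for the twisted problem with $m=1$, deletions that leave the Bergman spaces unchanged account for \textit{all} non-pseudoconvex examples.\\

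We begin with the real case, which is elementary and indicates what to expect. The domain is encoded by allowing the value $+\infty$.

\begin{mainthm} \label{Thm:Real}
Let $U\subset\RR^m$ be a convex domain and $\phi:U\times\RR^n\to(-\infty,+\infty]$ a function such that each $\phi_t$ is measurable and $0<\int_{\RR^n}e^{-\phi_t}d\lambda<+\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] $-\log\int_{\RR^n}e^{-\phi_t-\psi_t}d\lambda$ is convex on $U$ whenever $\psi=k|x-a(t)|^2$, with $k\in\ZZ_+$ and $a:\RR^m\to\RR^n$ affine.
\item[(ii)] The same holds for every convex function $\psi\geq0$ on $U\times\RR^n$.
\item[(iii)] There are a convex domain $G$ with $p(G)=U$ and a convex function $\Phi:G\to\RR$ such that, for every $t\in U$, $e^{-\phi_t}=\II_{G_t}e^{-\Phi_t}$ almost everywhere on $\RR^n$.
\end{itemize}
\end{mainthm}

Quadratic twists also suffice for the weight in Berndtsson's theorem, and no semi-continuity is needed.

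\begin{mainthm} \label{Thm:Weight}
Let $\varphi$ be a weight on a domain $\Omega\subset\CC^m\times\CC^n$ with $B_{\Omega_\tau}(z;e^{-\varphi_\tau-|\cdot|^2})\not\equiv0$. Suppose that $\log B_{\Omega_\tau}(z;e^{-\varphi_\tau-\psi_\tau})$ is psh on $\Omega$ whenever $\psi=k|z-A\tau|^2$, with $k\in\ZZ_+$ and $A:\CC^m\to\CC^n$ complex linear. Then $\varphi$ agrees almost everywhere with a psh function.
\end{mainthm}

Two strongly upper semi-continuous functions that agree almost everywhere are equal, so this contains the second result of \cite{XY1} listed above.\\

To describe the domains, we need three definitions. A \textit{test function} is a non-negative continuous psh function on the whole of $\CC^m\times\CC^n$. An open set $\Omega\subset\CC^m\times\CC^n$ is \textit{pseudoconvex over lines} if $\Omega\cap(L\times\CC^n)$ is pseudoconvex for every affine complex line $L\subset\CC^m$. For $m=1$ this is ordinary pseudoconvexity; that it suffices for Theorem \ref{Thm:Berndt} was noted in \cite{XY1}. Finally, let $D\subset D'$ be open sets in $\CC^n$ and $u$ a weight on $D$. Put
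$$ A_b^2(D;e^{-u}) := \big\{ f\in\calO(D): |f|^2e^{-u} \text{ is integrable on every bounded subset of } D \big\}. $$
We call $D'\setminus D$ \textit{$u$-negligible} if it has measure zero and every $f\in A_b^2(D;e^{-u})$ is the restriction of a holomorphic function on $D'$. For $u=0$ we say \textit{negligible}.

\begin{mainthm} \label{Thm:Domain}
For an arbitrary domain $\Omega\subset\CC^m\times\CC^n$, the following are equivalent.
\begin{itemize}
\item[(i)] $\log B_{\Omega_\tau}(z;e^{-\psi_\tau})$ is psh on $\Omega$ for every test function $\psi$.
\item[(ii)] There is a domain $\hO\supset\Omega$, pseudoconvex over lines, such that $\hO_\tau\setminus\Omega_\tau$ is negligible for every $\tau\in\CC^m$.
\end{itemize}
If $n=1$, then ``negligible'' can be replaced by ``polar'', and both conditions are equivalent to the following one, which involves no twist.
\begin{itemize}
\item[(iii)] $\log B^P_{\Omega_\tau}(z)$ is psh on $\Omega$ for every polynomial $P$.
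\end{itemize}
\end{mainthm}

Condition (ii) forces $\hO_\tau\subset\overline{\Omega_\tau}^\circ$ and $\hO\subset\overline\Omega^\circ$. The first inclusion recovers the third result of \cite{XY1}, from a smaller class of twists. The second shows that their conclusion also holds when $\overline\Omega^\circ=\Omega$, whatever the fibers look like. For $m=n=1$, Theorem \ref{Thm:Domain} settles two variants of Wang's question: a domain in $\CC^2$ satisfies (i), or (iii), if and only if it is a pseudoconvex domain minus a relatively closed set with polar fibers.

With the kernels $B^P$, we can recover an unknown domain and an unknown weight together. Condition (i) below is a form of Griffiths positivity of the twisted direct images, so the next theorem is a non-compact counterpart of the main theorem of \cite{XY2}.

\begin{mainthm} \label{Thm:Pair}
Let $\varphi$ be a weight on a domain $\Omega\subset\CC^m\times\CC^n$ such that $\int_{\Omega_\tau}e^{-\varphi_\tau-|z|^2}d\lambda<+\infty$ for every $\tau$. The following are equivalent.
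\begin{itemize}
\item[(i)] $\log B^P_{\Omega_\tau}(z;e^{-\varphi_\tau-\psi_\tau})$ is psh on $\Omega$ for every polynomial $P$ and every test function $\psi$.
\item[(ii)] There are a domain $\hO\supset\Omega$, pseudoconvex over lines, and a psh function $\hp$ on $\hO$ such that, for every $\tau\in\CC^m$, the set $\hO_\tau\setminus\Omega_\tau$ is $\varphi_\tau$-negligible and $\varphi_\tau=\hp_\tau$ almost everywhere on $\Omega_\tau$.
\end{itemize}
\end{mainthm}

By Theorem \ref{Thm:Domain}, the single polynomial $P=1$ is enough when $\varphi=0$. We do not know whether this is so for general $\varphi$.

We now outline the proof of Theorem \ref{Thm:Domain}. As in \cite{Berndtsson} and \cite{XY1}, a steep twist confines the $L^2$ norm to a moving ball. Xu and Yang then test the kernel on the constant function, which measures the volume of the part of the ball outside $\Omega_\tau$. Two difficulties appear once the fibers are arbitrary. First, volume does not distinguish a slit from a point. Second, the hypothesis concerns only analytic discs in $\Omega$, and the disc of centers of the balls may meet the deleted set. To handle the second, we evaluate the kernel away from the center, on a very small disc (Lemma \ref{Lemma:Figure}). To handle the first, we show that a sharp kernel inequality on any small open set forces every function to coincide with its Bergman projection on the whole ball (Lemma \ref{Lemma:Rigid}).

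\section{The exact condition in Pr\'ekopa's theorem}

We shall use repeatedly that, for $h\in L^1(\RR^N)$,
\begin{equation} \label{Eq:Gauss}
\lim_{k\to+\infty} (k/\pi)^{N/2}\int_{\RR^N} h(x)e^{-k|x-y|^2}d\lambda_x = h(y)
\end{equation}
at every Lebesgue point $y$ of $h$, hence almost everywhere \cite[Chapter I, Theorem 1.25]{SW}.

\begin{proof}[Proof of Theorem \ref{Thm:Real}]
Theorem \ref{Thm:Prekopa} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial. Assume (i). Then the finite functions
$$ \Phi_k(t,y) := -\log\left( (k/\pi)^{n/2}\int_{\RR^n}e^{-\phi_t(x)-k|x-y|^2}d\lambda_x \right) $$
are convex on every non-vertical segment in $U\times\RR^n$. In particular, they are continuous in $t$. For $0<s<1$ and small $\eta\in\RR^m\setminus\{0\}$, we have
$$ \Phi_k\big(t,sy_1+(1-s)y_0\big) \leq s\Phi_k\big(t+(1-s)\eta,y_1\big)+(1-s)\Phi_k(t-s\eta,y_0). $$
Letting $\eta\to0$, we see that $\Phi_k$ is convex on $U\times\RR^n$.

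Hence $\Phi:=\varlimsup_k\Phi_k$ is a convex function with values in $[-\infty,+\infty]$. By \eqref{Eq:Gauss}, $\Phi_t=\phi_t$ almost everywhere, for every $t\in U$. Thus each fiber of the convex set $C:=\{\Phi<+\infty\}$ over $U$ has positive measure, and $C$ has non-empty interior $G$. By \cite[Theorem 6.8]{Rock}, $G_t$ is the interior of $C_t$ for every $t\in U$. So $p(G)=U$ and $C_t\setminus G_t$ has measure zero. If $\Phi$ took the value $-\infty$, it would be $-\infty$ throughout $G$ \cite[Theorem 7.2]{Rock}, contradicting $\phi>-\infty$. This proves (iii).
\end{proof}

\begin{remark}
Suppose that $\phi$ is continuous on a domain $\Omega$ with $p(\Omega)=U$, and equals $+\infty$ elsewhere. In (iii), the open sets $\Omega_t$ and $G_t$ differ by a null set, so $\Omega_t\subset\overline{G_t}^\circ=G_t$. Therefore $\overline\Omega=\overline G$, and $\phi=\Phi$ on $\Omega$ by continuity. This gives the first result of \cite{XY1}; if $p(\Omega)$ is not convex, one argues over balls in $p(\Omega)$.
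\end{remark}

\section{The condition on the weight in Berndtsson's theorem}

\subsection{Gaussian localization}

Let $u$ be a weight on an open set $D\subset\CC^n$. In the spirit of Demailly's approximation \cite{Demailly}, we recover $u$ from the functions
$$ b_k(z) := (\pi/k)^n B_D(z;e^{-u-k|\cdot-z|^2}), \quad k\in\ZZ_+. $$
Since $|w-y|^2=|w-z|^2+2\Re\langle w-z,z-y\rangle+|z-y|^2$, multiplication of $f(w)$ by $e^{-k\langle w-z,z-y\rangle}$ shows that
\begin{equation} \label{Eq:Shift}
B_D(z;e^{-u-k|\cdot-y|^2}) = (k/\pi)^n e^{k|z-y|^2}b_k(z), \quad y\in\CC^n.
\end{equation}

\begin{lemma} \label{Lemma:Local}
\textup{(a)} If $u\leq M$ on the ball $\BB(z;r)\subset D$, then $b_k(z)\leq Ce^M$ for all $k$, where $C$ depends only on $n$ and $r$.

\textup{(b)} $b_k\to e^u$ almost everywhere on $\{b_1>0\}$.
\end{lemma}

\begin{proof}
(a) For $f\in\calO(D)$, the mean-value inequality on spheres gives
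$$ \int_D|f|^2e^{-u-k|w-z|^2}d\lambda_w \geq e^{-M}|f(z)|^2k^{-n}\int_{\{|\zeta|<r\}}e^{-|\zeta|^2}d\lambda_\zeta. $$

(b) By \eqref{Eq:Shift}, $\{b_1>0\}$ is the set where some element of $A^2(D;e^{-u-|\cdot|^2})$ does not vanish. It is therefore open, and $e^{-u}$ is locally integrable on it. Let $z$ be a Lebesgue point of $e^{-u}$ in this set, with $u(z)$ finite.

Choose $g\in A^2(D;e^{-u-|\cdot-z|^2})$ with $g(z)=1$. Then $z$ is a Lebesgue point of the integrable function $h:=\II_D|g|^2e^{-u-|\cdot-z|^2}$, and \eqref{Eq:Gauss} yields
$$ \frac1{b_k(z)} \leq (k/\pi)^n\int_{\CC^n}h(w)e^{-(k-1)|w-z|^2}d\lambda_w \longrightarrow e^{-u(z)}. $$
Thus $\varliminf_k b_k(z)\geq e^{u(z)}$.

Now let $0<c<\varlimsup_k b_k(z)$. For infinitely many $k$ there is $f_k\in\calO(D)$ such that $F_k(\zeta):=f_k(z+\zeta/\sqrt k)$ satisfies $F_k(0)=1$ and
$$ \pi^{-n}\int_{\sqrt k(D-z)}|F_k(\zeta)|^2e^{-u(z+\zeta/\sqrt k)-|\zeta|^2}d\lambda_\zeta \leq \frac1c. $$
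As $u$ is bounded above near $z$, a subsequence of $F_k$ converges locally uniformly to an entire function $F$ with $F(0)=1$. As $z$ is a Lebesgue point, $e^{-u(z+\zeta/\sqrt k)}\to e^{-u(z)}$ in $L^1_{\rm loc}(\CC^n)$. Passing to the limit on each ball, we obtain
$$ \frac1c \geq e^{-u(z)}\pi^{-n}\int_{\CC^n}|F|^2e^{-|\zeta|^2}d\lambda \geq e^{-u(z)}. $$
Hence $\varlimsup_k b_k(z)\leq e^{u(z)}$.
\end{proof}

\subsection{The plurisubharmonicity of the weight} \label{Sec:Weight}

An upper semi-continuous function on an open subset of $\CC^m\times\CC^n$ is psh as soon as it is subharmonic on all \textit{non-vertical} lines, i.e. those with direction $(\eta,\xi)$, $\eta\neq0$. Indeed, the mean-value inequality passes to the limit $\eta\to0$ by Fatou's lemma, as in \cite[Section 3.1]{XY1}.

\begin{proof}[Proof of Theorem \ref{Thm:Weight}]
Define
\begin{equation} \label{Eq:Phik}
\Phi_k(\tau,z) := \log\Big( (\pi/k)^nB_{\Omega_\tau}(z;e^{-\varphi_\tau-k|\cdot-z|^2}) \Big).
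\end{equation}
By \eqref{Eq:Shift}, the hypothesis says that $\Phi_k+k|z-A\tau|^2$ is psh for every $A$. In particular, $\Phi_k$ is upper semi-continuous. Given a direction $(\eta,\xi)$ with $\eta\neq0$, choose $A$ with $A\eta=\xi$. Then $|z-A\tau|^2$ is constant on every line with this direction. Consequently, $\Phi_k$ is psh.

By Lemma \ref{Lemma:Local}(a), the $\Phi_k$ are locally uniformly bounded above. So the regularized envelopes $(\sup_{k\geq j}\Phi_k)^*$ are psh and equal $\sup_{k\geq j}\Phi_k$ almost everywhere. They decrease to a psh function $\hp$ that equals $\varlimsup_k\Phi_k$ almost everywhere.

Since $\Phi_1\not\equiv-\infty$, the set $\{\Phi_1=-\infty\}$ has measure zero. By Lemma \ref{Lemma:Local}(b), every fiber of the Borel set $\{\Phi_1>-\infty,\ \varlimsup_k\Phi_k\neq\varphi\}$ has measure zero. Fubini's theorem now gives $\varphi=\hp$ almost everywhere.
\end{proof}

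\section{The exact condition on the domain in Berndtsson's theorem}

\subsection{The sufficiency}

The following result is essentially known \cite{Berndtsson,GZ,BG}. We include the argument of Guan-Zhou to cover the form we need. It rests on the optimal $L^2$ extension theorem \cite{Blocki,GZ}: if $W\subset\{|s|<\rho\}\times\CC^n$ is a pseudoconvex open set, $u$ is psh on $W$ and $f\in A^2(W_0;e^{-u_0})$, then there is $F\in\calO(W)$ with $F_0=f$ and $\int_W|F|^2e^{-u}d\lambda\leq\pi\rho^2\|f\|^2$.

\begin{lemma} \label{Lemma:Direct}
If $\Omega$ is pseudoconvex over lines and $u$ is psh on $\Omega$, then $\Psi(\tau,z):=\log B^P_{\Omega_\tau}(z;e^{-u_\tau})$ is psh on $\Omega$ for every polynomial $P$.
\end{lemma}

\begin{proof}
Let $(\tau_j,z_j)\to(\tau,z)$ in $\Omega$, and let $f_j$ lie in the unit ball of $A^2(\Omega_{\tau_j};e^{-u_{\tau_j}})$. A subsequence converges locally uniformly on $\Omega_\tau$. By Fatou's lemma and the upper semi-continuity of $u$, the limit lies in the unit ball of $A^2(\Omega_\tau;e^{-u_\tau})$. Hence $\Psi$ is upper semi-continuous.

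Consider a closed disc $\{(\tau_0+s\eta,z_0+s\xi):|s|\leq\rho\}\subset\Omega$ with $\eta\neq0$. Take $f\in A^2(\Omega_{\tau_0};e^{-u_{\tau_0}})$ with $\|f\|=1$ and $P(\pd)f(z_0)\neq0$; if there is none, the mean-value inequality is trivial. Extend $f$ to $F$ on $\{(s,z):|s|<\rho,\ (\tau_0+s\eta,z)\in\Omega\}$ as above. The function $h(s):=P(\pd)F_s(z_0+s\xi)$ is holomorphic, so
\begin{align*}
\log|P(\pd)f(z_0)|^2 &\leq \frac1{\pi\rho^2}\int_{\{|s|<\rho\}}\log|h|^2d\lambda \\
&\leq \frac1{\pi\rho^2}\int_{\{|s|<\rho\}}\big(\Psi(\tau_0+s\eta,z_0+s\xi)+\log\|F_s\|^2\big)d\lambda.
\end{align*}
By Jensen's inequality, the mean of $\log\|F_s\|^2$ is at most $0$. Taking the supremum over $f$, we find that $\Psi$ is subharmonic on non-vertical lines, and hence psh.
\end{proof}

Assume condition (ii) of Theorem \ref{Thm:Pair}, and let $\psi$ be a test function. Since $\psi$ is bounded on bounded sets, $A^2(\Omega_\tau;e^{-\varphi_\tau-\psi_\tau})\subset A^2_b(\Omega_\tau;e^{-\varphi_\tau})$. Therefore restriction is an isometry of $A^2(\hO_\tau;e^{-\hp_\tau-\psi_\tau})$ onto $A^2(\Omega_\tau;e^{-\varphi_\tau-\psi_\tau})$, and the kernels of the two spaces agree on $\Omega_\tau$. Lemma \ref{Lemma:Direct}, applied on $\hO$, gives (ii)$\Rightarrow$(i) in Theorem \ref{Thm:Pair}. The case $\varphi=\hp=0$ gives (ii)$\Rightarrow$(i) and (ii)$\Rightarrow$(iii) in Theorem \ref{Thm:Domain}.

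\subsection{The enlarged domain} \label{Sec:Enlarged}

Let $\varphi$ be a weight on a domain $\Omega$. We call an open set $N\subset\CC^m\times\CC^n$ \textit{admissible} if there is a constant $M$ such that, for every $\tau$,
\begin{itemize}
\item $N_\tau\setminus\Omega_\tau$ has measure zero;
\item every $f\in A_b^2(\Omega_\tau;e^{-\varphi_\tau})$ agrees on $N_\tau\cap\Omega_\tau$ with an element of $\calO(N_\tau)$;
\item $\varphi_\tau\leq M$ almost everywhere on $N_\tau\cap\Omega_\tau$.
\end{itemize}
From now on, \textit{$\hO$ is the union of all admissible sets}. It contains $\Omega$, because every open $N\Subset\Omega$ is admissible. Countably many admissible sets cover $\hO$, so $\hO_\tau\setminus\Omega_\tau$ has measure zero. In particular, $\Omega_\tau$ is dense in $\hO_\tau$. It follows that $\hO$ is connected and that the local extensions of $f$ agree on overlaps. Thus $\hO_\tau\setminus\Omega_\tau$ is $\varphi_\tau$-negligible for every $\tau$.

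Our task is to prove that $\hO$ is pseudoconvex over lines. We are free to make an affine change of $\tau$ and a translation $(\tau,z)\mapsto(\tau,z-\gamma(\tau))$ with $\gamma$ entire. These changes preserve the class of test functions, the spaces $A^2_b$, the kernels $B^P$ and the construction of $\hO$. We write $\tau=(\tau_1,\tau')$, where $\tau'$ is absent if $m=1$, and $\BB_R:=\BB(0;R)\subset\CC^n$.

\begin{lemma} \label{Lemma:Figure}
Suppose that $\hO$ is not pseudoconvex over lines. After a change of coordinates as above, there are $\rho,\eps,R>0$ and an open ball $V\subset\BB_R$ such that the sets
$$ Q:=\{|\tau_1|<\rho,\ |\tau'|<\eps\}, \qquad T:=\{|\tau_1|=\rho,\ |\tau'|\leq\eps\} $$
satisfy
\begin{equation} \label{Eq:Figure}
\overline Q\times V\subset\Omega, \qquad T\times\overline{\BB_R}\subset\hO, \qquad Q\times\BB_R\not\subset\hO.
\end{equation}
\end{lemma}

The point is that the first set lies in $\Omega$ itself. The ball $V$ need not contain the origin.

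\begin{proof}
We may assume that $W:=\{(s,z)\in\CC\times\CC^n:((s,0),z)\in\hO\}$ is not pseudoconvex. Let $\delta(s,z)\in(0,+\infty]$ be the distance from $z$ to $\CC^n\setminus W_s$, a lower semi-continuous function on $W$. By \cite[Theorem 4.3]{XY1}, a domain in $\CC\times\CC^n$ on which $-\log\delta$ is psh is pseudoconvex. (If $\delta\equiv+\infty$, the domain is the product of a planar domain and $\CC^n$, and this is trivial.) We apply this to the components of $W$. It yields an affine map $a:\CC\to\CC^n$ such that $u(s):=-\log\delta(s,a(s))$ is not subharmonic.

Next comes a standard touching argument (cf. \cite[Section 4.1]{Hormander}). There are a closed disc in the domain of $u$ and a polynomial $g_0$ such that $u\leq\Re g_0$ on the boundary of the disc, but not everywhere inside. For small $\kappa>0$, the function $u-\Re g_0+\kappa|s|^2$ attains a finite maximum over the disc at an interior point. We move this point to the origin, which changes $|s|^2$ by a harmonic polynomial. Then there is a polynomial $g$ such that $h:=e^g$ satisfies
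$$ \delta(0,a(0))=h(0)>0, \qquad \delta(s,a(s))\geq|h(s)|e^{\kappa|s|^2} \quad\text{for $s$ near $0$}. $$
Choose a unit vector $\nu$ with $a(0)+h(0)\nu\notin W_0$. For $0<r<h(0)/4$, put
$$ \gamma(s):=a(s)+(h(s)-r)\nu. $$
Near $s=0$ we have $|h|>h(0)/2$ and $|h|-\Re h=O(|s|^2)$. Hence
$$ |h-r|+r-|h| = \frac{2r(|h|-\Re h)}{|h-r|+|h|-r} \leq Cr|s|^2, $$
with $C$ independent of $r$. Fix $r$ so that $Cr<\kappa h(0)/2$. For all small $s\neq0$,
$$ |\gamma(s)-a(s)|+r < |h(s)|(1+\kappa|s|^2) \leq \delta(s,a(s)), $$
so $\overline{\BB(\gamma(s);r)}\subset W_s$. Also $\BB(\gamma(0);r)\subset W_0$, whereas $\gamma(0)+r\nu\notin W_0$.

After the translation $z\mapsto z-\gamma(\tau_1)$, we may assume that $\gamma=0$. Since $\Omega_0$ is dense in $\hO_0\supset\BB_r$, there is a ball $V\Subset\BB_r\cap\Omega_0$. Take $\rho$ so small that
$$ \{|\tau_1|\leq\rho,\ |\tau'|\leq\rho\}\times V\subset\Omega \quad\text{and}\quad \{|\tau_1|=\rho,\ \tau'=0\}\times\overline{\BB_r}\subset\hO. $$
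By compactness, $T\times\overline{\BB_R}\subset\hO$ for some $R>r$ and $\eps\in(0,\rho)$. The point $(0,r\nu)$ belongs to $Q\times\BB_R$ but not to $\hO$.
\end{proof}

In each of the proofs below, we contradict \eqref{Eq:Figure} by showing that $Q\times\BB_R$ is admissible. The twists enter through the following lemma.

\begin{lemma} \label{Lemma:Transfer}
In the situation of \eqref{Eq:Figure}, let $M$ be a constant such that $\varphi_\sigma\leq M$ almost everywhere on $\BB_R$ for every $\sigma\in T$. Let $P$ be a polynomial such that $\log B^P_{\Omega_\tau}(z;e^{-\varphi_\tau-\psi_\tau})$ is psh for all test functions $\psi$. Then
\begin{equation} \label{Eq:Transfer}
|P(\pd)f(z)|^2 \leq e^MB^P_{\BB_R}(z;e^{-v})\int_{\BB_R\cap\Omega_\tau}|f|^2e^{-\varphi_\tau-v}d\lambda
\end{equation}
for all $\tau\in Q$, $z\in V$, $f\in A_b^2(\Omega_\tau;e^{-\varphi_\tau})$ and all continuous psh functions $v\geq0$ on $\CC^n$.
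\end{lemma}

Such an $M$ exists because finitely many admissible sets cover $T\times\overline{\BB_R}$. If $\varphi=0$, we take $M=0$.

\begin{proof}
Fix $\tau,z,f$ and $v$. Choose a convex non-decreasing function $\chi:[0,+\infty)\to[0,+\infty)$ that vanishes exactly on $[0,R]$ and grows so fast that $|f|^2e^{-\varphi_\tau-\chi(|\cdot|)}$ is integrable on $\Omega_\tau$. The functions $\psi_j:=v+j\chi(|\cdot|)$, $j\in\ZZ_+$, are test functions independent of the base variable.

For $\sigma\in T$, every $g\in A^2(\Omega_\sigma;e^{-\varphi_\sigma-\psi_j})$ extends to $\hO_\sigma\supset\BB_R$, and $\int_{\BB_R}|g|^2e^{-v}d\lambda\leq e^M\|g\|^2$. Hence
$$ B^P_{\Omega_\sigma}(z;e^{-\varphi_\sigma-\psi_j}) \leq e^MB^P_{\BB_R}(z;e^{-v}), \quad \sigma\in T. $$
The closed disc $\{((s,\tau'),z):|s|\leq\rho\}$ lies in $\Omega$. By the maximum principle, the same bound holds for $\sigma=\tau$. Therefore
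$$ |P(\pd)f(z)|^2 \leq e^MB^P_{\BB_R}(z;e^{-v})\int_{\Omega_\tau}|f|^2e^{-\varphi_\tau-\psi_j}d\lambda, $$
and \eqref{Eq:Transfer} follows by dominated convergence as $j\to+\infty$.
\end{proof}

\subsection{The necessity}

For $\varphi=0$, $P=1$ and $v=0$, the constant in \eqref{Eq:Transfer} is the best one even for functions holomorphic on the whole ball. This has a strong consequence.

\begin{lemma} \label{Lemma:Rigid}
Let $V\subset D\subset\BB_R$ be non-empty open sets. Let $H$ be a linear subspace of $A^2(D)$ that contains $1$ and is stable under multiplication by holomorphic polynomials. Suppose that
\begin{equation} \label{Eq:Sharp}
|f(z)|^2\leq B_{\BB_R}(z)\int_D|f|^2d\lambda, \quad \forall f\in H,\ z\in V.
\end{equation}
Then $\BB_R\setminus D$ has measure zero, and every $f\in H$ extends holomorphically to $\BB_R$.
\end{lemma}

\begin{proof}
Fix $z\in V$, and let $K_z\in A^2(\BB_R)$ be the reproducing kernel at $z$, so that
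$$ K_z(z)=B_{\BB_R}(z)=\int_{\BB_R}|K_z|^2d\lambda. $$
The function $K_z(w)$ is a constant multiple of $(R^2-\langle w,z\rangle)^{-n-1}$. It has no zeros and is a uniform limit of polynomials on $\overline{\BB_R}$. Hence \eqref{Eq:Sharp} holds at $z$ for all $f\in H+\CC K_z$. The choice $f=K_z$ gives $\int_{\BB_R}|K_z|^2d\lambda\leq\int_D|K_z|^2d\lambda$, so $\BB_R\setminus D$ has measure zero.

We may now regard $H$ as a subspace of $L^2(\BB_R)$. Given $f\in H$, the function $f_0:=f-\frac{f(z)}{K_z(z)}K_z$ vanishes at $z$. Applying \eqref{Eq:Sharp} to $K_z+cf_0$, we get $\|K_z\|\leq\|K_z+cf_0\|$ for all $c\in\CC$. Thus $f_0\perp K_z$, which means that $\langle f,K_z\rangle=f(z)$. In terms of the orthogonal projection $\Pi:L^2(\BB_R)\to A^2(\BB_R)$, we have shown that
$$ \Pi f=f \ \text{ on } V, \quad \forall f\in H. $$

Let $q$ be a holomorphic polynomial. Since $qf\in H$, the holomorphic functions $\Pi(qf)$ and $q\,\Pi f$ both equal $qf$ on $V$. So they agree on $\BB_R$, i.e. $\Pi\big(q(f-\Pi f)\big)=0$. Consequently,
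$$ \int_{\BB_R}(f-\Pi f)\,q\,\overline{q_1}\,d\lambda=0 $$
for all holomorphic polynomials $q$ and $q_1$. The products $q\overline{q_1}$ span a dense subspace of $C(\overline{\BB_R})$. Hence $f=\Pi f$ almost everywhere, and by continuity everywhere on $D$.
\end{proof}

\begin{proof}[Proof of \textup{(i)$\Rightarrow$(ii)} in Theorem \ref{Thm:Domain}]
Construct $\hO$ for $\varphi=0$, and suppose that it is not pseudoconvex over lines. Take $Q$, $V$ and $R$ from Lemma \ref{Lemma:Figure}. For $\tau\in Q$, let $D:=\BB_R\cap\Omega_\tau$, and let $H$ consist of the restrictions to $D$ of the elements of $A_b^2(\Omega_\tau)$. Lemma \ref{Lemma:Transfer}, with $P=1$, $v=0$ and $M=0$, gives \eqref{Eq:Sharp}. By Lemma \ref{Lemma:Rigid}, $Q\times\BB_R$ is admissible. This contradicts \eqref{Eq:Figure}.
\end{proof}

\subsection{One-dimensional fibers}

It remains to prove the assertions of Theorem \ref{Thm:Domain} for $n=1$. The first lemma holds in every dimension and will be used again in Section \ref{Sec:Pair}.

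\begin{lemma} \label{Lemma:Dual}
Let $v$ be continuous on $\CC^n$ and $f$ a holomorphic germ at $c\in\BB_R$. Suppose that $|P(\pd)f(c)|^2\leq C\,B^P_{\BB_R}(c;e^{-v})$ for all polynomials $P$. Then $f$ is the germ of some $F\in A^2(\BB_R;e^{-v})$ with $\|F\|^2\leq C$.
\end{lemma}

\begin{proof}
Let $\ell_P$ be the functional $g\mapsto P(\pd)g(c)$ on the Hilbert space $A^2(\BB_R;e^{-v})$. By assumption, $\ell_P\mapsto P(\pd)f(c)$ is a well-defined linear form of norm at most $\sqrt C$ on a subspace of the dual space. By the Hahn-Banach theorem and reflexivity, it is given by some $F$ with $\|F\|^2\leq C$. Then $F$ and $f$ have the same Taylor series at $c$.
\end{proof}

We recall two classical facts (see \cite[Section VI]{Carleson} and \cite[Section 21.9]{Conway}). A relatively closed polar subset of a planar open set has measure zero and is removable for locally square integrable holomorphic functions. A planar domain $G$ with non-polar complement has $A^2(G)\neq\{0\}$.

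\begin{lemma} \label{Lemma:Polar}
Let $D\subset\CC$ be open, $\triangle$ an open disc and $c\in\triangle\cap D$. If the germ at $c$ of every $f\in A^2(D)$ extends holomorphically to $\triangle$, then $\triangle\setminus D$ is polar.
\end{lemma}

\begin{proof}
Otherwise there is a closed disc $S\subset\triangle\setminus\{c\}$ such that $K:=S\setminus D$ is not polar. Take $0\neq f\in A^2(G)$, where $G$ is the unbounded component of $\CC\setminus K$, and set $f=0$ on the other components. Then $f|_D\in A^2(D)$. The extension to $\triangle$ of its germ at $c$ agrees with $f$ on the connected set $\triangle\setminus S$. So $f|_{\CC\setminus S}$ extends to a square integrable entire function, which must vanish. Then $f=0$ on $G$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Thm:Domain}]
Let $n=1$. If $D'\setminus D$ is polar, it is negligible by the first fact above. The converse follows from Lemma \ref{Lemma:Polar}, applied to the discs in $D'$.

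Assume (iii), construct $\hO$ for $\varphi=0$, and suppose that it is not pseudoconvex over lines. We may assume \eqref{Eq:Figure}. Fix $c\in V$. For every $P$, the inequality $B^P_{\Omega_\tau}(c)\leq B^P_{\BB_R}(c)$ holds for $\tau\in T$, since $A^2(\Omega_\tau)=A^2(\hO_\tau)$ and $\BB_R\subset\hO_\tau$. By the maximum principle, it holds for $\tau\in Q$. Lemmas \ref{Lemma:Dual} and \ref{Lemma:Polar} show that $\BB_R\setminus\Omega_\tau$ is polar for every $\tau\in Q$. Thus $Q\times\BB_R$ is admissible, contradicting \eqref{Eq:Figure}. This proves (iii)$\Rightarrow$(ii).
\end{proof}

\subsection{Counterexamples}

The following examples show that the statement of Theorem \ref{Thm:Domain} cannot be simplified in the obvious ways. Here $\triangle$ is the unit disc. First, ``negligible'' cannot be weakened to ``of measure zero'', nor ``every $\tau$'' to ``almost every $\tau$''.

\begin{example}
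Let $\Omega:=\triangle^2\setminus(\{0\}\times[0,\frac12])$. A domain $\hO$ as in (ii) would lie in $\triangle^2$, and $\hO_0\setminus\Omega_0$ would be a relatively open polar subset of $[0,\frac12]$, hence empty. So $\hO=\Omega$, which is not pseudoconvex by Hartogs' extension theorem. Therefore (i) fails.
\end{example}

For $n\geq2$, the deleted set may be a piece of a real hypersurface, and the twist cannot be traded for derivatives.

\begin{example}
Let $n\geq2$ and $K:=\{z\in\CC^n:|z|=1,\ \Re z_1\geq0\}$. By Hartogs' extension theorem, $K$ is negligible in $\BB_2$. So $\triangle\times(\BB_2\setminus K)$ satisfies (i), although $K$ is not pluripolar.

On the other hand, $\Omega:=\triangle\times(\BB_2\setminus\overline{\BB_1})$ satisfies (iii), as does every product domain. It equals the interior of its closure and is not pseudoconvex, so it does not satisfy (i).
\end{example}

Finally, for $m\geq2$ one cannot ask that $\hO$ be pseudoconvex.

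\begin{example}
The domain $\Omega:=(\CC^2\setminus\{0\})\times\triangle$ is pseudoconvex over lines and so satisfies (i). It is not pseudoconvex, and the only possible $\hO$ is $\Omega$ itself.
\end{example}

\section{The exact condition on the domain and the weight together} \label{Sec:Pair}

When $\varphi\neq0$, the constant in \eqref{Eq:Transfer} need not be sharp, and Lemma \ref{Lemma:Rigid} does not apply. We use the freedom in $P$ and $v$ instead.

\begin{proof}[Proof of \textup{(i)$\Rightarrow$(ii)} in Theorem \ref{Thm:Pair}]
Let $\hO$ be the domain constructed from $(\Omega,\varphi)$ in Section \ref{Sec:Enlarged}. The integrability assumption implies that every $A^2_b(\Omega_\tau;e^{-\varphi_\tau})$ contains the constants. This property is unaffected by the changes of coordinates used there.

\textbf{Step 1:} \textit{$\hO$ is pseudoconvex over lines.} Otherwise we may assume \eqref{Eq:Figure}. Let $M$ be as in Lemma \ref{Lemma:Transfer}, and fix $c\in V$ and $\tau\in Q$. By Lemmas \ref{Lemma:Transfer} and \ref{Lemma:Dual}, the germ at $c$ of each $f\in A_b^2(\Omega_\tau;e^{-\varphi_\tau})$ extends to a function $Ef\in A^2(\BB_R)$, and
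$$ \int_{\BB_R}|Ef|^2e^{-v}d\lambda \leq e^M\int_{\BB_R\cap\Omega_\tau}|f|^2e^{-\varphi_\tau-v}d\lambda $$
for every continuous psh function $v\geq0$ on $\CC^n$. By the identity theorem, $E$ is linear and independent of $v$, and $E1=1$. Take $v=k|\cdot-y|^2$, multiply by $(k/\pi)^n$ and let $k\to+\infty$. By \eqref{Eq:Gauss},
\begin{equation} \label{Eq:Pointwise}
|Ef|^2\leq e^M\,\II_{\Omega_\tau}|f|^2e^{-\varphi_\tau} \quad\text{almost everywhere on } \BB_R.
\end{equation}
For $f=1$, this says that $\BB_R\setminus\Omega_\tau$ has measure zero and that $\varphi_\tau\leq M$ almost everywhere on $\BB_R$.

The set $\BB_R\cap\Omega_\tau$ may be disconnected, so we still have to check that $Ef=f$ on all of it. Apply \eqref{Eq:Pointwise} to $f-\alpha$ for each $\alpha\in\mathbb{Q}+i\mathbb{Q}$. For almost every $y\in\BB_R\cap\Omega_\tau$, the number $\varphi_\tau(y)$ is finite and
$$ |Ef(y)-\alpha|^2\leq e^{M-\varphi_\tau(y)}|f(y)-\alpha|^2 $$
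for all these $\alpha$ at once. Letting $\alpha\to f(y)$ gives $Ef(y)=f(y)$. By continuity, $Ef=f$ on $\BB_R\cap\Omega_\tau$. Hence $Q\times\BB_R$ is admissible, contradicting \eqref{Eq:Figure}.

\textbf{Step 2:} \textit{the twisted Bergman kernels are log-psh on $\hO$.} We return to the original coordinates. A partition of unity subordinate to admissible sets gives a continuous function $\mu$ on $\hO$ such that $\varphi_\tau\leq\mu_\tau$ almost everywhere on $\Omega_\tau$, for every $\tau$. Set $\tp:=\min\{\varphi,\mu\}$ on $\Omega$ and $\tp:=\mu$ on $\hO\setminus\Omega$. Then $\tp$ is a weight on $\hO$ that agrees with $\varphi$ almost everywhere on each fiber. For a test function $\psi$, restriction identifies
$$ H_\tau:=A^2(\hO_\tau;e^{-\tp_\tau-\psi_\tau}) $$
isometrically with $A^2(\Omega_\tau;e^{-\varphi_\tau-\psi_\tau})$. We claim that $\log\beta$ is psh on $\hO$, where
$$ \beta(\tau,z):=B_{\hO_\tau}(z;e^{-\tp_\tau-\psi_\tau})^{1/2}. $$

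Given $(\tau_0,z_0)\in\hO$, choose $r>0$ and a ball $U\ni\tau_0$ with $U\times\BB(z_0;4r)\Subset\hO$. Since $\tp+\psi$ is locally bounded above, there is $C$ such that $|f|\leq C\|f\|$ on $\BB(z_0;4r)$ for all $\tau\in U$ and $f\in H_\tau$. By density, there is $b\in\CC^n$ with $|b|<r$ and $z_0-b\in\Omega_{\tau_0}$. Let $N\subset U\times\BB(z_0;r)$ be a neighborhood of $(\tau_0,z_0)$ such that $(\tau,z-b)\in\Omega$ for all $(\tau,z)\in N$, and put
$$ P_d(\zeta):=\sum_{j=0}^d\frac{(b_1\zeta_1+\cdots+b_n\zeta_n)^j}{j!}. $$
For $(\tau,z)\in N$ and $f\in H_\tau$, Cauchy's estimates for $s\mapsto f(z-b+sb)$ on $\{|s|<2\}$ give
$$ |f(z)-P_d(\pd)f(z-b)|\leq 2^{-d}C\|f\|. $$
Thus $\beta$ is the uniform limit on $N$ of
$$ \beta_d(\tau,z):=B^{P_d}_{\Omega_\tau}(z-b;e^{-\varphi_\tau-\psi_\tau})^{1/2}. $$
By (i), $\log\beta_d$ is psh on $N$. For each $\eps>0$, the psh functions $\log(\beta_d+\eps)$ converge uniformly to $\log(\beta+\eps)$. Letting $\eps\searrow0$ proves the claim.

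\textbf{Step 3:} \textit{identification of the weight on every fiber.} The space $A^2(\hO_\tau;e^{-\tp_\tau-|\cdot|^2})$ contains $1$ for every $\tau\in p(\hO)$. By Step 2 and Theorem \ref{Thm:Weight}, there is a psh function $\hp$ on $\hO$ with $\hp=\tp$ almost everywhere.

Define $\Phi_k$ and $\widehat\Phi_k$ on $\hO$ by \eqref{Eq:Phik}, using the weights $\tp$ and $\hp$ respectively. Both are psh by the first paragraph of the proof of Theorem \ref{Thm:Weight}. That paragraph applies to $\tp$ by Step 2, and to $\hp$ by Step 1 and Lemma \ref{Lemma:Direct}. By Fubini's theorem, $\Phi_k$ and $\widehat\Phi_k$ agree on almost every fiber. Being psh, they agree everywhere. Moreover, $\Phi_1>-\infty$ everywhere by \eqref{Eq:Shift}. For every $\tau$, Lemma \ref{Lemma:Local}(b) now gives
$$ \tp_\tau=\lim_{k\to+\infty}\Phi_k(\tau,\cdot)=\lim_{k\to+\infty}\widehat\Phi_k(\tau,\cdot)=\hp_\tau $$
almost everywhere on $\hO_\tau$. Since $\tp_\tau=\varphi_\tau$ almost everywhere on $\Omega_\tau$, condition (ii) holds.
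\end{proof}

\end{document}
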